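\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\id}{id}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\numberwithin{equation}{section}

\title[Conformally invariant boundary value problems via Riesz kernels]{Conformally invariant boundary value problems via Riesz kernels and the maximum principle}
\author{Claude}
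\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of M\"ollers, {\O}rsted and Zhang on the Caffarelli--Silvestre operator and its analogue on the Heisenberg group. It covers self-adjointness in homogeneous Sobolev spaces, the spectrum, the Dirichlet problem, and the kernel, isometry property and $L^p$-$L^q$ boundedness of the Poisson transform. The argument rests on one identity for the Riesz kernel and on the maximum principle, and needs neither branching theory nor hypergeometric functions.\\
On the Heisenberg group we obtain uniqueness without assuming that the solution is radial. We also correct the explicit constant in the $L^p$-$L^q$ estimate.
\end{abstract}

\maketitle

\section{Introduction}

The harmonic extension of a function from a hyperplane has two classical descriptions. It is the extension of least Dirichlet energy, and it is the Poisson integral. The maximum principle shows that the two agree. M\"ollers--{\O}rsted--Zhang~\cite{MOZ16} found a similar Hilbert space theory for the extension problems of Caffarelli--Silvestre~\cite{CS07} and Frank et al.~\cite{FGMT15}, with a fractional Sobolev norm in place of the Dirichlet energy. They derived it from the representation theory of $O(1,n+1)$ and $U(1,n+1)$. In this paper we show that classical potential theory is enough, for two reasons:
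\begin{enumerate}
\item the differential operator acts in the same way on both variables of the Riesz kernel;
\item the Sobolev space embeds into an $L^q$-space, where solutions can be controlled by local arguments although the Sobolev norm is non-local.
\end{enumerate}

Theorems~\ref{thm:A}--\ref{thm:D} below are the four main theorems of \cite{MOZ16}, with the same letters. The differences in formulation are listed in Section~\ref{sec:Differences}. Differential equations are understood in the sense of distributions, boundary values in the sense of traces, and $\NN=\{0,1,2,\ldots\}$.

\subsection{Euclidean space}

Let $\Delta_a=x_n^2\Delta+ax_n\frac{\partial}{\partial x_n}$ on $\RR^n$.

\begin{thmalph}\label{thm:A}
\begin{enumerate}
\item Let $2-n<a\leq2$. Then $\Delta_a$, with domain $C_c^\infty(\RR^n)$, is essentially self-adjoint in $\dot H^{\frac{2-a}{2}}(\RR^n)$. The point spectrum and the continuous spectrum of its closure are
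$$ \sigma_p=\{k(k+a-1):k\in\NN,\ k<\tfrac{1-a}{2}\},\qquad \sigma_c=\big(-\infty,-(\tfrac{1-a}{2})^2\big]. $$
\item Let $2-n<a<1$. Every $f\in\dot H^{\frac{1-a}{2}}(\RR^{n-1})$ is the boundary value of exactly one $u\in\dot H^{\frac{2-a}{2}}(\RR^n)$ with $\Delta_au=0$, and $u$ is even in $x_n$.
\end{enumerate}
\end{thmalph}

\begin{thmalph}\label{thm:B}
Let $2-n<a<1$.
\begin{enumerate}
\item The solution in Theorem~\ref{thm:A}~(2) is
$$ P_af(x)=c_{n,a}\int_{\RR^{n-1}}\frac{|x_n|^{1-a}f(y)}{(|x'-y|^2+x_n^2)^{\frac{n-a}{2}}}\,dy,\qquad c_{n,a}=\frac{\Gamma(\frac{n-a}{2})}{\pi^{\frac{n-1}{2}}\Gamma(\frac{1-a}{2})}, $$
and it satisfies
$$ \|P_af\|^2_{\dot H^{\frac{2-a}{2}}(\RR^n)}=\frac{2^a\pi\Gamma(2-a)}{\Gamma(\frac{1-a}{2})\Gamma(\frac{3-a}{2})}\|f\|^2_{\dot H^{\frac{1-a}{2}}(\RR^{n-1})}. $$
\item If $1<p\leq\infty$ and $q=\frac{n}{n-1}p$, then
$$ \|P_af\|_{L^q(\RR^n)}\leq\Big(\tfrac{q(q-1)}{p(p-1)}\cdot2c_{n,a}^{\frac{1}{n-1}}\Big)^{\frac1q}\|f\|_{L^p(\RR^{n-1})}, $$
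where the constant is read as $1$ for $p=\infty$.
\end{enumerate}
\end{thmalph}

\subsection{The Heisenberg group}

We give $H^{2n+1}=\CC^n\oplus\RR$ the product $(z,t)(z',t')=(z+z',t+t'+2\Im(z\cdot\overline{z'}))$ and the norm function $|(z,t)|=(|z|^4+t^2)^{1/4}$, and identify $H^{2n-1}$ with $\{z_n=0\}$. Writing $z_j=x_j+iy_j$, put
$$ X_j=\partial_{x_j}+2y_j\partial_t,\qquad Y_j=\partial_{y_j}-2x_j\partial_t,\qquad \calL=\sum_{j=1}^n(X_j^2+Y_j^2), $$
and let $\calL_a=|z_n|^2\calL+a(x_n\partial_{x_n}+y_n\partial_{y_n})$. The Sobolev spaces are recalled in Section~\ref{sec:Sobolev}.

\begin{thmalph}\label{thm:C}
\begin{enumerate}
\item Let $-2n<a\leq2$. Then $\calL_a$, with domain $C_c^\infty(H^{2n+1})$, is essentially self-adjoint in $\dot H^{\frac{2-a}{2}}(H^{2n+1})$. For every $k\in\NN$ with $2k<-\frac a2$ the number $2k(2k+a)$ is an eigenvalue of its closure.
\item Let $-2n<a<0$. Every $f\in\dot H^{-\frac a2}(H^{2n-1})$ is the boundary value of exactly one $u\in\dot H^{\frac{2-a}{2}}(H^{2n+1})$ with $\calL_au=0$, and $u$ is radial in $z_n$.
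\end{enumerate}
\end{thmalph}

\begin{thmalph}\label{thm:D}
Let $-2n<a<0$.
\begin{enumerate}
\item The solution in Theorem~\ref{thm:C}~(2) is
$$ P_af(z,t)=c_{n,a}\int_{H^{2n-1}}\frac{|z_n|^{-a}f(z',t')\,d(z',t')}{|(z,t)^{-1}(z',0,t')|^{2n-a}},\qquad c_{n,a}=\frac{2^{\frac{2n-a-4}{2}}\Gamma(\frac{2n-a}{4})^2}{\pi^n\Gamma(-\frac a2)}. $$
\item It satisfies
$$ \|P_af\|^2_{\dot H^{\frac{2-a}{2}}(H^{2n+1})}=\frac{\pi a}{a-2n}\|f\|^2_{\dot H^{-\frac a2}(H^{2n-1})}. $$
\item If $1<p\leq\infty$ and $q=\frac{n+1}{n}p$, then
$$ \|P_af\|_{L^q(H^{2n+1})}\leq\Big(\tfrac{q(q-1)}{p(p-1)}\cdot\pi c_{n,a}^{\frac1n}\Big)^{\frac1q}\|f\|_{L^p(H^{2n-1})}, $$
where the constant is read as $1$ for $p=\infty$.
\end{enumerate}
\end{thmalph}

\subsection{Comparison with the original statements}\label{sec:Differences}

We refer to the arXiv version of \cite{MOZ16}. Two of our statements are stronger. Uniqueness in Theorem~\ref{thm:C}~(2) is proved there only among $z_n$-radial functions. Further, we show that the closure of the operator on $C_c^\infty$ is the maximal operator. Essential self-adjointness therefore holds on every intermediate domain, including the space of smooth vectors used there.

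Two statements needed correction. The half-line in Theorem~\ref{thm:A}~(1) is written there without its endpoint, although a spectrum is closed. The $L^p$-$L^q$ estimates are stated there without the factor $\frac{q(q-1)}{p(p-1)}$. In that form they are false for $p$ close to $1$, whatever $n$ and $a$ are. We prove this in Appendix~\ref{sec:Appendix}, which also shows that our constant has the correct order as $p\to1$.

\subsection{Relation to earlier work}

In \cite{MOZ16} self-adjointness comes from computing a Casimir operator in the complementary series. The Poisson transform is identified with a symmetry breaking operator by the multiplicity one theorem of Sun--Zhu~\cite{SZ12} and normalized by hypergeometric integrals. Uniqueness and the isometry constants come from a differential equation in the Euclidean case and from a recursion for operators on Fock space in the Heisenberg case. The spectral statements and the Heisenberg trace theorem are taken from \cite{MO12,MOZ14}. We use none of these results.

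Some parts of the theorems have other proofs. Roncal--Thangavelu~\cite{RT17} reprove the kernel formula and the isometry property. They also characterize the solutions of the radial equation with uniform $L^p$-bounds, using the theory of eigenfunctions on the solvable extension of the group. Yang--Yu~\cite{YY26}, following a duality argument of Bez--Machihara--Sugimoto~\cite{BMS16}, restrict the Riesz kernel to show that the adjoint of the Heisenberg trace map is an explicit multiple of an isometry. They find its integral kernel from the conformal covariance of the fractional sub-Laplacian. The idea of splitting off complementary series by placing measures and their normal derivatives on a submanifold goes back to Neretin (see \cite[Sections 8 and 9]{Ner18}). Lemma~\ref{lem:Layer}, the formula for $TT^*$ and the filtration in Section~\ref{sec:SpecCplx} are versions of these ideas.

The remaining techniques are classical. Lemma~\ref{lem:Liouville} is an $L^q$ Liouville theorem in the manner of Yau~\cite{Yau76} and Strichartz~\cite{Str83}. In Section~\ref{sec:SpecReal} we use the Fourier reduction of M\"ollers--Oshima~\cite{MO12}, but replace their eigenfunction expansion by the factorization of the P\"oschl--Teller operator~\cite{IH51}. The Euclidean $L^p$-$L^q$ boundedness is due to Chen~\cite{Che14}. Our proof uses the same two kernel estimates as \cite{Che14,MOZ16}, with Jensen's inequality in place of interpolation.

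Our contribution is the treatment of the differential operator. Its symmetry follows from Lemma~\ref{lem:Kernel}, an explicit form of the fact that intertwining operators commute with the Casimir element. Self-adjointness then follows from the Sobolev embedding. Existence of solutions follows from self-adjointness, because the coefficients vanish on the boundary. Finally, one application of the maximum principle gives both uniqueness and the Poisson formula. All of this is done for the two geometries at once. Beyond textbook analysis we quote only the formula for the Riesz kernel, the Sobolev embedding and interior regularity (Facts~\ref{fct:Riesz} and \ref{fct:Hypo}).

\subsection{Structure of the paper}

Section~\ref{sec:Riesz} fixes the notation and proves the kernel identity. Self-adjointness is shown in Section~\ref{sec:SA}, and the Dirichlet problem is solved in Section~\ref{sec:Poisson}. The two geometries need different arguments only for the spectral statements, which are proved in Section~\ref{sec:Spectrum}. Appendix~\ref{sec:Appendix} gives the lower bound for the $L^p$-$L^q$ norm.

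\section{Riesz kernels}\label{sec:Riesz}

We introduce a common notation for the two cases and apply the differential operator to the Riesz kernel.

\subsection{Groups and operators}

In the \emph{real case} let $\FF=\RR$, $N=\RR^n$ and $Q=n$. In the \emph{complex case} let $\FF=\CC$, $N=H^{2n+1}$ and $Q=2n+2$. Points of $N$ are written $g=(z,t)$, with the conventions $t=0$, $X_j=\partial_{x_j}$ and $Y_j=0$ in the real case. The dilations are $\delta_r(z,t)=(rz,r^2t)$. Put
$$ N'=\{z_n=0\},\qquad\Omega=N\setminus N',\qquad d=\dim_\RR\FF,\qquad Q'=Q-d. $$
We also write $g=(g',w)$ with $g'\in N'$ and $w=z_n\in\FF$. The parameter $a$ determines
\begin{equation}\label{eq:Parameters}
 s=\frac{2-a}{2},\qquad\gamma=s-\frac d2,\qquad\beta=2s-Q=2\gamma-Q'.
\end{equation}
Parts (1) of Theorems~\ref{thm:A} and \ref{thm:C} concern the range $0\leq s<\frac Q2$. All other statements concern the range $0<\gamma<\frac{Q'}{2}$.

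Let $\nabla=(X_1,Y_1,\ldots,X_n,Y_n)$ and $L=\sum_j(X_j^2+Y_j^2)$. These operators are left-invariant. The Euler operator in $w$ is $E=(\Re w)X_n+(\Im w)Y_n$, and both $\Delta_a$ and $\calL_a$ take the form
$$ L_a=|w|^2L+aE. $$
This operator commutes with dilations and with left translations by $N'$. Let $L_a^\top$ be its formal transpose with respect to Lebesgue measure. The product rule gives
\begin{align}
 L_a^\top&=L_{4-a}+(2-a)d,\label{eq:Transpose}\\
 L_a(|w|^mu)&=|w|^m\big(L_{a+2m}+m(m-2\gamma)\big)u\qquad\text{on }\Omega,\quad m\in\RR.\label{eq:Conjugation}
\end{align}

\subsection{Homogeneous Sobolev spaces}\label{sec:Sobolev}

For $0\leq s<\frac Q2$ the space $\dot H^s(N)$ is the completion of $C_c^\infty(N)$ for the inner product $\langle u,v\rangle_s=\langle A_su,v\rangle_{L^2}$. In the real case $A_s=(-\Delta)^s$. In the complex case $A_s$ is the joint spectral multiplier of $(-i\partial_t,-\calL)$ with value
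$$ |\mu|^s\,\frac{(\frac{n+1+s}{2})_m}{(\frac{n+1-s}{2})_m}\qquad\text{at}\qquad\big(\mu,4|\mu|(2m+n)\big),\quad\mu\neq0,\ m\in\NN. $$
These are the normalizations of \cite{MOZ16}. The norm $\|\cdot\|_s$ is continuous on $C_c^\infty(N)$, is invariant under left translations, and satisfies $\|u\circ\delta_r\|_s=r^{s-Q/2}\|u\|_s$.

\begin{fact}[{see \cite[Chapter V, \S1]{Ste70} for $\RR^n$, and \cite[Theorem 8.1]{Cow82}, \cite{FS74} for $H^{2n+1}$}]\label{fct:Riesz}
Let $0<s<\frac Q2$. The space $\dot H^s(N)$ embeds continuously into $L^{2Q/(Q-2s)}(N)$, and $A_s^{-1}$ is the Riesz potential
$$ G\phi(g)=\kappa\int_N|h^{-1}g|^{2s-Q}\phi(h)\,dh. $$
That is, for $\phi\in C_c^\infty(N)$ we have $G\phi\in\dot H^s(N)$ and
\begin{equation}\label{eq:Reproducing}
 \langle u,G\phi\rangle_s=\int_Nu\overline\phi,\qquad u\in\dot H^s(N).
\end{equation}
In the real and in the complex case, respectively, the constant is
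$$ \kappa=\frac{\Gamma(\frac n2-s)}{4^s\pi^{\frac n2}\Gamma(s)},\qquad\kappa=\frac{2^{n-1}\Gamma(\frac{n+1+s}{2})\Gamma(\frac{n+1-s}{2})}{\pi^{n+1}\Gamma(s)}. $$
\end{fact}

For $s=0$ we put $G=\id$, so that \eqref{eq:Reproducing} still holds. By \eqref{eq:Reproducing} the space $G(C_c^\infty(N))$ is dense in $\dot H^s(N)$. For $\gamma>0$ we write $G'$ and $\kappa'$ for the potential and the constant belonging to $\dot H^\gamma(N')$.

\begin{fact}[{elliptic regularity in the real case, \cite{Hor67} in the complex case}]\label{fct:Hypo}
Let $\lambda\in\CC$. Every distribution $u$ on $\Omega$ with $L_au=\lambda u$ is smooth.
\end{fact}

\subsection{The kernel identity}

\begin{lemma}\label{lem:Kernel}
Let $a\in\CC$ and $\beta=2-a-Q$. For distinct points $g=(g',w)$ and $h=(h',v)$ write $h^{-1}g=(z,t)$. Then, with $L_a$ acting on $g$,
$$ L_a|h^{-1}g|^\beta=-a\beta\,|h^{-1}g|^{\beta-4}\Re\big(\overline wv(|z|^2-it)\big). $$
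The right hand side is symmetric in $g$ and $h$, and it vanishes for $h\in N'$.
\end{lemma}

\begin{proof}
The function $\rho=|z|^4+t^2$ satisfies
$$ (X_j+iY_j)\rho=4(|z|^2-it)z_j,\qquad|\nabla\rho|^2=16|z|^2\rho,\qquad L\rho=4(Q+2)|z|^2. $$
By left-invariance, the chain rule and $z_n=w-v$ we obtain
\begin{align*}
 L|h^{-1}g|^\beta&=\beta(\beta+Q-2)\,|h^{-1}g|^{\beta-4}|z|^2,\\
 E|h^{-1}g|^\beta&=\beta\,|h^{-1}g|^{\beta-4}\Re\big(\overline w(w-v)(|z|^2-it)\big).
\end{align*}
Since $\beta+Q-2=-a$, the terms containing $|w|^2|z|^2$ cancel in $|w|^2L+aE$, and the formula follows. Exchanging $g$ and $h$ replaces $(z,t)$ by $(-z,-t)$, and hence $\overline wv(|z|^2-it)$ by its complex conjugate.
\end{proof}

\begin{corollary}\label{cor:Intertwining}
For $0\leq s<\frac Q2$ and $\phi\in C_c^\infty(N)$ we have $L_aG\phi=GL_a^\top\phi$.
\end{corollary}

\begin{proof}
For $s=0$ this is \eqref{eq:Transpose}. For $\Re s>0$ the integral
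$$ I_s\phi(g)=\int_N|h^{-1}g|^{2s-Q}\phi(h)\,dh=\int_N|h|^{2s-Q}\phi(gh)\,dh $$
and all its derivatives in $g$ are holomorphic in $s$. If $\Re s$ is large, the kernel is of class $C^2$. The symmetry in Lemma~\ref{lem:Kernel} and integration by parts then give $L_{2-2s}I_s\phi=I_sL_{2-2s}^\top\phi$. By analytic continuation this holds whenever $\Re s>0$.
\end{proof}

\section{Self-adjointness}\label{sec:SA}

In this section $0\leq s<\frac Q2$. We fix $\eta\in C_c^\infty(\RR)$ with $0\leq\eta\leq1$ and $\eta=1$ near $0$.

\subsection{A Liouville theorem}

\begin{lemma}\label{lem:Liouville}
Let $2\leq q<\infty$, and let $\Re\lambda$ be sufficiently large. If $u\in L^q(N)$ and $L_au=\lambda u$, then $u=0$.
\end{lemma}

\begin{proof}
By Fact~\ref{fct:Hypo} the function $u$ is smooth on $\Omega$. Since $\zeta\mapsto|\zeta|^q$ is convex and $C^2$ on $\CC$, the chain rule gives
$$ L_a|u|^q\geq q|u|^{q-2}\Re(\overline uL_au)=q(\Re\lambda)|u|^q\qquad\text{on }\Omega. $$
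The functions $\chi_R(g)=\eta(|g|/R)(1-\eta(R|w|))$ belong to $C_c^\infty(\Omega)$ and tend to $1$ on $\Omega$ as $R\to\infty$. For each of the two factors $\psi$ of $\chi_R$ the supremum of $|w||\nabla\psi|+|w|^2|L\psi|$ is finite, and by dilation it does not depend on $R$. Hence \eqref{eq:Transpose} and the product rule give $|L_a^\top\chi_R|\leq C$, with $C$ depending only on $N$, $a$ and $\eta$. Therefore
$$ q(\Re\lambda)\int_\Omega|u|^q\chi_R\leq\int_\Omega|u|^qL_a^\top\chi_R\leq C\int_\Omega|u|^q. $$
If $q\Re\lambda>C$, letting $R\to\infty$ shows that $u$ vanishes on $\Omega$, which has full measure.
\end{proof}

\subsection{The maximal operator}

Let $L_{\max}$ denote $L_a$ with domain $\{u\in\dot H^s(N):L_au\in\dot H^s(N)\}$.

\begin{proposition}\label{prop:SA}
The operator $L_{\max}$ is self-adjoint in $\dot H^s(N)$, and $C_c^\infty(N)$ is a core for it. In particular,
\begin{equation}\label{eq:KernelRange}
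 \ker(L_{\max}-\lambda)=\big((L_a-\lambda)C_c^\infty(N)\big)^\perp,\qquad\lambda\in\RR.
\end{equation}
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:Intertwining} the operator $L_a$ preserves the dense subspace $G(C_c^\infty(N))$. Let $S$ be its restriction to this subspace. By \eqref{eq:Reproducing},
$$ \langle u,SG\phi\rangle_s=\int_Nu\,\overline{L_a^\top\phi}\qquad\text{and}\qquad\langle v,G\phi\rangle_s=\int_Nv\overline\phi $$
for $u,v\in\dot H^s(N)$. Thus $S^*u=v$ means exactly that $L_au=v$ as distributions. So $S^*=L_{\max}\supseteq S$, and $S$ is symmetric. By the Sobolev embedding and Lemma~\ref{lem:Liouville} we have $\ker(S^*-\lambda)=0$ for $\lambda=M\pm i$ with $M$ large. Both deficiency indices therefore vanish (see \cite[Theorem X.1]{RS75}), and $\overline S=L_{\max}$ is self-adjoint.

It remains to approximate $u=G\phi$ by test functions in the graph norm when $s>0$. Put $u_j=(\eta(2^{-j-1}|g|)-\eta(2^{-j}|g|))u$. As $r\to\infty$, the functions
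$$ r^{-\beta}u(\delta_rg)=\kappa\int_N|(\delta_{1/r}h)^{-1}g|^\beta\phi(h)\,dh $$
converge in $C^\infty(N\setminus\{0\})$. Hence the functions $2^{-j\beta}u_j\circ\delta_{2^j}$ form a bounded set in $C_c^\infty(N)$. Since $L_a$ commutes with dilations,
$$ \|u_j\|_s+\|L_au_j\|_s\leq C\,2^{j(\beta+Q/2-s)}=C\,2^{j(s-Q/2)}. $$
This is summable over $j\in\NN$, so $\eta(2^{-j}|g|)u\to u$ in the graph norm.
\end{proof}

\section{Trace maps and Poisson transforms}\label{sec:Poisson}

In this section $0<\gamma<\frac{Q'}{2}$. We first solve the Dirichlet problem with the adjoint of the trace map, and then show that every solution is a Poisson integral.

\subsection{Existence and isometry}

By \eqref{eq:Parameters} the kernels of $G$ and $G'$ have the same exponent $\beta$. The next lemma exploits this. Its case $\alpha\neq0$ is needed only in Section~\ref{sec:SpecCplx}.

\begin{lemma}\label{lem:Layer}
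Let $\phi\in C_c^\infty(N')$ and $\alpha\in\NN^d$ with $|\alpha|<\gamma$. There is a unique $e\in\dot H^s(N)$ such that
$$ \langle u,e\rangle_s=\int_{N'}(\partial_w^\alpha u)\,\overline\phi,\qquad u\in C_c^\infty(N). $$
If $\alpha=0$, then $\|e\|_s^2=\frac{\kappa}{\kappa'}\|G'\phi\|_\gamma^2$.
\end{lemma}

\begin{proof}
We have $(h',v)^{-1}(g',w)=(h'^{-1}g'\zeta,w-v)$, where $\zeta$ is the central element of $N'$ with $z=0$ and $t=2\Im(w\overline v)$. Substituting $b=h'^{-1}g'\zeta$ gives
\begin{align*}
 F(w,v):={}&\int_{N'}\int_{N'}|(h',v)^{-1}(g',w)|^\beta\phi(h')\overline{\phi(g')}\,dh'\,dg'\\
 ={}&\int_{N'}\int_{N'}|(b,w-v)|^\beta\phi(h')\overline{\phi(h'b\zeta^{-1})}\,dh'\,db.
\end{align*}
The $w$-derivatives of order $j$ of $|(b,w)|^\beta$ are homogeneous of degree $\beta-j<0$, and so are bounded by $C|b|^{2\gamma-j-Q'}$. This is locally integrable on $N'$ if $j<2\gamma$. Hence $F$ is of class $C^{2|\alpha|}$ on $\FF\times\FF$.

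Let $\psi_\varepsilon\in C_c^\infty(\FF)$ be a standard mollifier and put $e_\varepsilon=(-1)^{|\alpha|}G(\phi\otimes\partial^\alpha\psi_\varepsilon)$. By \eqref{eq:Reproducing} and integration by parts,
$$ \langle e_\varepsilon,e_{\varepsilon'}\rangle_s=\kappa\int_\FF\int_\FF\partial_w^\alpha\partial_v^\alpha F(w,v)\,\psi_{\varepsilon'}(w)\psi_\varepsilon(v)\,dw\,dv\longrightarrow\kappa\,\partial_w^\alpha\partial_v^\alpha F(0,0) $$
as $\varepsilon,\varepsilon'\to0$. So $(e_\varepsilon)$ is a Cauchy family, and by \eqref{eq:Reproducing} its limit $e$ represents the given functional. For $\alpha=0$ we have $\|e\|_s^2=\kappa F(0,0)$, while $\|G'\phi\|_\gamma^2=\kappa'F(0,0)$.
\end{proof}

\begin{proposition}\label{prop:Existence}
Restriction to $N'$ extends to a bounded operator $T:\dot H^s(N)\to\dot H^\gamma(N')$. For $f\in\dot H^\gamma(N')$ the function $u=\frac{\kappa'}{\kappa}T^*f$ satisfies
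$$ L_au=0,\qquad Tu=f,\qquad\|u\|_s^2=\frac{\kappa'}{\kappa}\|f\|_\gamma^2. $$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Layer} with $\alpha=0$, the map $G'\phi\mapsto e$ extends to an operator $J:\dot H^\gamma(N')\to\dot H^s(N)$ with $J^*J=\frac{\kappa}{\kappa'}\id$. By \eqref{eq:Reproducing} for $N'$ we have $\langle v,Jf\rangle_s=\langle v|_{N'},f\rangle_\gamma$ for $v\in C_c^\infty(N)$. Thus $T=J^*$ is the required extension, and $TT^*=\frac{\kappa}{\kappa'}\id$. This gives the second and third identities.

The coefficients of $L_a$ vanish on $N'$. Hence $\langle L_av,T^*f\rangle_s=\langle TL_av,f\rangle_\gamma=0$ for all $v\in C_c^\infty(N)$, and $L_au=0$ follows from \eqref{eq:KernelRange}.
\end{proof}

\subsection{The Poisson integral and $L^p$-$L^q$ boundedness}

For $w\neq0$ and $b\in N'$ put
$$ K_w(b)=\frac{c\,|w|^{2\gamma}}{|(b,w)|^{Q'+2\gamma}},\qquad P_af(g',w)=(f*K_w)(g')=\int_{N'}f(h)K_w(h^{-1}g')\,dh, $$
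where $c>0$ is chosen so that $\int_{N'}K_1=1$. We have $K_w=|w|^{-Q'}K_1\circ\delta_{1/|w|}$. So $K_w$ is an approximate identity as $w\to0$, and
\begin{equation}\label{eq:KernelBounds}
 \int_{N'}K_w=1,\qquad0<K_w(b)\leq c\,|(b,w)|^{-Q'}\leq c\,|w|^{-Q'}.
\end{equation}
Note that $-Q'-2\gamma=2-(a+4\gamma)-Q$. Therefore \eqref{eq:Conjugation} with $m=2\gamma$ and Lemma~\ref{lem:Kernel} give
\begin{equation}\label{eq:KernelSolves}
 L_a\big(|w|^{2\gamma}|h^{-1}g|^{-Q'-2\gamma}\big)=|w|^{2\gamma}L_{a+4\gamma}|h^{-1}g|^{-Q'-2\gamma}=0,\qquad g\in\Omega,\ h\in N'.
\end{equation}

\begin{proposition}\label{prop:Lp}
Let $1<p<\infty$ and $q=\frac{Q}{Q'}p$, and let $\omega\in\{2,\pi\}$ be the volume of the unit ball of $\FF$. Then
$$ \|P_af\|_{L^q}^q\leq\frac{q(q-1)}{p(p-1)}\,\omega c^{d/Q'}\|f\|_{L^p}^q\qquad\text{and}\qquad\|P_af\|_{L^\infty}\leq\|f\|_{L^\infty}. $$
\end{proposition}

\begin{proof}
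The second bound is clear from \eqref{eq:KernelBounds}. For the first we may assume $f\geq0$ and $\|f\|_{L^p}=1$. Jensen's inequality and \eqref{eq:KernelBounds} give, for $\lambda>0$,
$$ (f*K_w)^p\leq c\,|w|^{-Q'},\qquad\int_{N'}(f*K_w-\lambda)_+\leq\int_{N'}(f-\lambda)_+. $$
By the first inequality, $(f*K_w-\lambda)_+$ vanishes unless $w$ lies in a ball of volume $\omega(c\lambda^{-p})^{d/Q'}=\omega c^{d/Q'}\lambda^{p-q}$. Integrating the second inequality over this ball yields
$$ \int_N(P_af-\lambda)_+\leq\omega c^{d/Q'}\lambda^{p-q}\int_{N'}(f-\lambda)_+. $$
Now multiply by $\lambda^{q-2}$ and integrate over $\lambda>0$, using $\int_0^\infty(x-\lambda)_+\lambda^{r-2}\,d\lambda=\frac{x^r}{r(r-1)}$ for $r=q$ and $r=p$.
\end{proof}

\subsection{Uniqueness}

We write $C_0$ for the continuous functions vanishing at infinity.

\begin{lemma}\label{lem:Max}
If $u\in C_0(N)$ and $L_au=0$ on $\Omega$, then $u=P_a(u|_{N'})$ on $\Omega$.
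\end{lemma}

\begin{proof}
For $f\in C_0(N')$ the function $P_af$, extended by $f$ on $N'$, lies in $C_0(N)$. For compactly supported $f$ this follows from the approximate identity property and \eqref{eq:KernelBounds}, and in general by uniform approximation. By \eqref{eq:KernelSolves} we have $L_aP_af=0$ on $\Omega$. After subtracting $P_a(u|_{N'})$ and taking real and imaginary parts, we may thus assume that $u$ is real and vanishes on $N'$. It is smooth on $\Omega$ by Fact~\ref{fct:Hypo}.

Suppose that $M=\max u>0$. The set $\{u\geq M/2\}$ is a compact subset of $\Omega$. Fix $m>2\gamma$. For small $\varepsilon>0$ the maximum of $u+\varepsilon|w|^m$ on this set is attained at an interior point, and there $L_a(u+\varepsilon|w|^m)\leq0$. But \eqref{eq:Conjugation} gives $L_a(u+\varepsilon|w|^m)=\varepsilon m(m-2\gamma)|w|^m>0$. Hence $u\leq0$, and in the same way $-u\leq0$.
\end{proof}

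\begin{proposition}\label{prop:Uniqueness}
If $u\in\dot H^s(N)$ and $L_au=0$ on $\Omega$, then $u=P_aTu$.
\end{proposition}

\begin{proof}
Let $p=\frac{2Q'}{Q'-2\gamma}$ and $q=\frac{2Q}{Q-2s}=\frac{Q}{Q'}p$ be the two Sobolev exponents. For $\phi\in C_c^\infty(N')$ put $(\phi*v)(g)=\int_{N'}\phi(h)v(h^{-1}g)\,dh$. If $v\in C_c^\infty(N)$, then $v(\cdot,w)$ is the trace of a left translate of $v$, because $(g',w)=(0,w)(g',0)$. So $\|v(\cdot,w)\|_{L^p}\leq C\|v\|_s$ uniformly in $w$, and H\"older's inequality gives
$$ \sup_N|\phi*v|\leq C_\phi\|v\|_s. $$
Approximating $u$ by test functions, we conclude that $\phi*u\in C_0(N)$ and $(\phi*u)|_{N'}=\phi*Tu$. Moreover $L_a(\phi*u)=0$ on $\Omega$, since $L_a$ commutes with left translations by $N'$. By Lemma~\ref{lem:Max},
$$ \phi*u=P_a(\phi*Tu). $$
Let $\phi$ run through an approximate identity. Then $\phi*u\to u$ in $L^q(N)$ and $\phi*Tu\to Tu$ in $L^p(N')$, and the claim follows from Proposition~\ref{prop:Lp}.
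\end{proof}

\subsection{The constants}

By Propositions~\ref{prop:Existence} and \ref{prop:Uniqueness}, the Dirichlet problem with boundary value $f\in\dot H^\gamma(N')$ has exactly one solution in $\dot H^s(N)$, namely
$$ P_af=\frac{\kappa'}{\kappa}T^*f,\qquad\text{and}\qquad\|P_af\|_s^2=\frac{\kappa'}{\kappa}\|f\|_\gamma^2. $$
This solution depends on $w$ only through $|w|$, because $K_w$ does. To evaluate $\kappa'/\kappa$ and $c$ we use Fact~\ref{fct:Riesz}, the duplication formula and the beta integral $\int_{\RR^m}(1+|y|^2)^{-\nu}dy=\pi^{m/2}\Gamma(\nu-\frac m2)/\Gamma(\nu)$.

In the real case we find
$$ \frac{\kappa'}{\kappa}=\frac{2\sqrt\pi\,\Gamma(s)}{\Gamma(s-\frac12)}=\frac{2^a\pi\Gamma(2-a)}{\Gamma(\frac{1-a}{2})\Gamma(\frac{3-a}{2})},\qquad\frac1c=\frac{\pi^{\frac{n-1}{2}}\Gamma(\frac{1-a}{2})}{\Gamma(\frac{n-a}{2})}. $$
In the complex case $\frac{\kappa'}{\kappa}=\frac{\pi\gamma}{n+\gamma}=\frac{\pi a}{a-2n}$, and with $\nu=\frac{n+\gamma}{2}=\frac{2n-a}{4}$,
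$$ \frac1c=\int_{\CC^{n-1}}\int_\RR\frac{dt\,dz'}{((1+|z'|^2)^2+t^2)^\nu}=\frac{\sqrt\pi\,\Gamma(\nu-\frac12)}{\Gamma(\nu)}\cdot\frac{\pi^{n-1}\Gamma(\gamma)}{\Gamma(2\nu-1)}=\frac{\pi^n\Gamma(-\frac a2)}{2^{2\nu-2}\Gamma(\nu)^2}. $$
So $c=c_{n,a}$ in both cases. Together with Proposition~\ref{prop:Lp} this proves Theorems~\ref{thm:A}~(2), \ref{thm:B}, \ref{thm:C}~(2) and \ref{thm:D}.

\section{The spectrum}\label{sec:Spectrum}

In view of Proposition~\ref{prop:SA}, only the spectral statements in Theorems~\ref{thm:A}~(1) and \ref{thm:C}~(1) remain to be proved.

\subsection{The real case}\label{sec:SpecReal}

Here $\gamma=\frac{1-a}{2}\geq-\frac12$. The unitary Fourier transform turns $\Delta_a$ into the composition
$$ \partial_{\xi_n}^2|\xi|^2-a\,\partial_{\xi_n}\xi_n=\partial_{\xi_n}|\xi|^{2-2s}\,\partial_{\xi_n}|\xi|^{2s}. $$
Let $n\geq2$ and substitute $\xi_n=|\xi'|\sinh r$, so that $|\xi|=|\xi'|\cosh r$ and $d\xi_n=|\xi|\,dr$. Then $u\mapsto|\xi|^{s+1/2}\widehat u$ is a unitary map from $\dot H^s(\RR^n)$ onto $L^2(\RR^{n-1}\times\RR,d\xi'dr)$. It turns $\Delta_a$ into
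$$ (\cosh r)^\gamma\,\partial_r(\cosh r)^{-2\gamma}\,\partial_r(\cosh r)^\gamma=-(S_\gamma+\gamma^2),\qquad S_\gamma=-\partial_r^2+V,\quad V=-\frac{\gamma(\gamma+1)}{\cosh^2r}. $$
The operator $S_\gamma$ is self-adjoint in $L^2(\RR)$ with domain $H^2(\RR)$. So $-\id\otimes(S_\gamma+\gamma^2)$ corresponds to a self-adjoint extension of $\Delta_a|_{C_c^\infty}$, which must be $L_{\max}$. Since $V$ vanishes at infinity, the essential spectrum of $S_\gamma$ is $[0,\infty)$ by Weyl's theorem. It remains to find the eigenvalues of $S_\gamma$.

There is no eigenvalue $\lambda>0$. Indeed, for an eigenfunction $\psi$ the function $W=|\psi'|^2+\lambda|\psi|^2$ would satisfy $|W'|\leq\lambda^{-1/2}|V|W$. As $V\in L^1(\RR)$, it would have a positive lower bound, contradicting $W\in L^1(\RR)$. If $-1<\gamma\leq0$, then $V\geq0$, so there is no eigenvalue $\lambda\leq0$ either.

For $\gamma>0$ put $B=\partial_r+\gamma\tanh r$, with domain $H^1(\RR)$. Then
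$$ B^*B=S_\gamma+\gamma^2,\qquad BB^*=S_{\gamma-1}+\gamma^2,\qquad\ker B=\CC(\cosh r)^{-\gamma}. $$
The operators $B^*B$ and $BB^*$ have the same non-zero eigenvalues. Hence $\sigma_p(S_\gamma)=\{-\gamma^2\}\cup\sigma_p(S_{\gamma-1})$, and by induction
$$ \sigma_p(S_\gamma)=\{-(\gamma-k)^2:k\in\NN,\ k<\gamma\}. $$
So the eigenvalues of $L_{\max}$ are the numbers $(\gamma-k)^2-\gamma^2=k(k+a-1)$ with $k<\gamma$, and the rest of its spectrum is $(-\infty,-\gamma^2]$.

If $n=1$, then $\gamma<0$, and the substitution $\xi=\pm e^r$ turns $\Delta_a$ in the same way into two copies of $\partial_r^2-\gamma^2$. This completes the proof of Theorem~\ref{thm:A}.

\subsection{The complex case}\label{sec:SpecCplx}

Put $\lambda_j=2j(2j+a)$ and fix $k\in\NN$ with $2k<\gamma=-\frac a2$. By \eqref{eq:KernelRange} it suffices to find a non-zero bounded functional on $\dot H^s(N)$ which vanishes on $(\calL_a-\lambda_k)C_c^\infty(N)$.

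With $\calL'=\sum_{j<n}(X_j^2+Y_j^2)$ and $\partial_\theta=x_n\partial_{y_n}-y_n\partial_{x_n}$ we have
$$ \calL_a=(|w|^2\Delta_w+aE)+|w|^2(\calL'-4\partial_\theta\partial_t)+4|w|^4\partial_t^2. $$
For $u\in C_c^\infty(N)$ let $T_ju\in C_c^\infty(N')$ be the coefficient of $w^j\overline w^j$ in the Taylor series of $u$ at $w=0$, and put $T_j=0$ for $j<0$. Comparing coefficients gives
\begin{equation}\label{eq:Triangular}
 T_j\calL_a=\lambda_jT_j+\calL'T_{j-1}+4\partial_t^2T_{j-2}.
\end{equation}
Hence $\calL_a$ preserves the space $U_j=\{u\in C_c^\infty(N):T_iu=0\text{ for all }i<j\}$, and $T_j\calL_a=\lambda_jT_j$ on $U_j$. In particular $(\calL_a-\lambda_j)U_j\subseteq U_{j+1}$. It follows that the operator
$$ D_k=T_k\prod_{0\leq j<k}(\calL_a-\lambda_j) $$
satisfies $D_k(\calL_a-\lambda_k)=0$ on $U_0=C_c^\infty(N)$.

Choose $0\neq\phi\in C_c^\infty(N')$ and put $\ell(u)=\int_{N'}(D_ku)\overline\phi$. By \eqref{eq:Triangular} we have $D_k=\sum_{j\leq k}R_jT_j$ with differential operators $R_j$ on $N'$. Moving these onto $\phi$ and applying Lemma~\ref{lem:Layer} with $|\alpha|=2j<\gamma$ shows that $\ell$ is bounded for $\|\cdot\|_s$. Finally, for $u=|w|^{2k}\eta(|w|)\phi(g')\in U_k$ we have
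$$ \ell(u)=\|\phi\|_{L^2}^2\prod_{0\leq j<k}(\lambda_k-\lambda_j)\neq0, $$
because $\lambda_k-\lambda_j=2(k-j)(2k+2j+a)<0$. This completes the proof of Theorem~\ref{thm:C}.

\appendix

\section{The $L^p$-$L^q$ norm near $p=1$}\label{sec:Appendix}

We show that a factor of order $(p-1)^{-1}$ is necessary in Proposition~\ref{prop:Lp}.

\begin{proposition}
Let $0<\gamma<\frac{Q'}{2}$. There is a constant $C>0$, depending only on $N$ and $a$, such that
$$ \|P_a\|_{L^p\to L^q}^q\geq\frac{C}{p-1},\qquad1<p\leq2,\quad q=\tfrac{Q}{Q'}p. $$
In particular, the bound $\|P_a\|_{L^p\to L^q}^q\leq\omega c^{d/Q'}$ fails for $p$ close to $1$.
\end{proposition}

\begin{proof}
Let $f$ be the indicator function of the ball $\{|h|\leq R\}\subseteq N'$ of volume $1$. Then $\|f\|_{L^p}=1$ for every $p$. If $|w|\geq R$ and $|g'|\leq|w|$, then $|h^{-1}g|\leq C_1|w|$ for all $h$ in this ball, and so $P_af(g)\geq C_2|w|^{-Q'}$. We integrate over this region and use $qQ'=pQ$:
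$$ \|P_af\|_{L^q}^q\geq C_3\int_R^\infty r^{-qQ'}r^{Q'}r^{d-1}\,dr=\frac{C_3R^{-(p-1)Q}}{(p-1)Q}. $$
The positive constants $C_1,C_2,C_3$ can be chosen independently of $p\in(1,2]$.
\end{proof}

\end{document}
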